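\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Of}{{\Omega_f}}
\newcommand{\Os}{{\Omega_s}}
\newcommand{\Gs}{{\Gamma_s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pfend}{\hfill$\square$\medskip}

\begin{document}

\title{A Short Proof of Rational Decay for a Multilayered\\
Structure-Fluid PDE System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a three dimensional wave equation which interacts with a surrounding
heat equation through a two dimensional wave equation on a polyhedral
interface. Avalos, Geredeli and Muha proved that classical solutions of this
multilayered system decay like $t^{-2/11}$. We give a short proof of their
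theorem, which also yields the faster rate $t^{-1/3}$. The proof consists of
inserting three test functions into the weak form of the resolvent equation.
The main one comes from the fundamental solution of the Helmholtz equation in
free space. No normal derivative of the solution is estimated, and no wave
multipliers, regularity theory on polyhedra or separate spectral analysis are
needed.

\vskip.3cm \noindent \textbf{Key terms:} Fluid-Structure Interaction,
Multilayered System, Rational Decay, Helmholtz Equation
\end{abstract}

\section{Introduction}

\noindent The wall of an artery is made of layers with different thicknesses
and elastic properties. This has led to fluid-structure interaction (FSI)
models in which a thin elastic layer, with its own mass, separates the fluid
from a thick elastic body \cite{MC}. In the linear prototype considered here,
the fluid is described by a heat equation and both layers by wave equations.
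Only the fluid dissipates energy, and we are concerned with how fast this
brings the whole system to rest.

\medskip\noindent \textbf{The PDE Model}\medskip

\noindent Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with boundary
$\Gamma_f$. The structure occupies an open convex polyhedron $\Os$ with
$\overline{\Os}\subset\Omega$, and the fluid occupies
$\Of=\Omega\setminus\overline{\Os}$. The interface $\Gs=\partial\Os$ has the
open polygonal faces $\Gamma_1,\dots,\Gamma_K$. We write $\nu$ for the unit
normal on $\Gs$ which points into $\Os$, and $n_j$ for the outward unit normal
to $\partial\Gamma_j$ in the plane of $\Gamma_j$. The fluid velocity $u$, the
thin layer displacement $h$ and the thick layer displacement $w$ satisfy, for
$t>0$,
\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
u_t-\Delta u=0 & \text{in }\Of,\\[2pt]
h_{tt}-\Delta_\Gamma h+h=\partial_\nu w-\partial_\nu u
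  & \text{on each }\Gamma_j,\\[2pt]
w_{tt}-\Delta w=0 & \text{in }\Os,\\[2pt]
u=h_t=w_t & \text{on }\Gs,\\[2pt]
u=0 & \text{on }\Gamma_f.
\end{array}\right.
\end{equation}
On an edge shared by $\Gamma_j$ and $\Gamma_l$, the two traces of $h$ agree and
$\partial_{n_j}h+\partial_{n_l}h=0$.

Let $H^1(\Gs)$ be the space of functions which are $H^1$ on every face and
whose traces agree on shared edges. For $w,\psi\in H^1(\Os)$ with traces in
$H^1(\Gs)$, the elastic form of the two layers is
\[
a(w,\psi)=(\nabla w,\nabla\psi)_\Os
 +\langle\nabla_\Gamma w,\nabla_\Gamma\psi\rangle_\Gs
 +\langle w,\psi\rangle_\Gs .
\]
By Friedrichs' inequality, $\|w\|_{H^1(\Os)}^2\le C\,a(w,w)$. The state
$\Phi(t)=[u,h,h_t,w,w_t]$ evolves in the Hilbert space
\begin{align*}
\bH=\big\{\Phi=[u,h_0,h_1,w_0,w_1]\in{}& L^2(\Of)\times H^1(\Gs)\times L^2(\Gs)\\
&\times H^1(\Os)\times L^2(\Os):\ w_0|_\Gs=h_0\big\},
\end{align*}
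whose norm is given by
\begin{equation}\label{norm}
\|\Phi\|_\bH^2=\|u\|_\Of^2+\|h_1\|_\Gs^2+\|w_1\|_\Os^2+a(w_0,w_0).
\end{equation}
This is the setting of \cite{AGM1,AGM2}, with the $K$ thin layer displacements
regarded as one function on $\Gs$.

\medskip\noindent \textbf{Notation}\medskip

\noindent Functions are complex valued, and inner products are linear in the
first argument. The symbols $\|\cdot\|_D$ and $(\cdot,\cdot)_D$ refer to
$L^2(D)$; on boundaries we use angle brackets. The tangential operators
$\nabla_\Gamma$ and $\Delta_\Gamma$ act face by face. For a frequency
$\beta\in\R$ we always put
\[
b=1+|\beta| .
\]
Constants $C,c>0$ depend only on the geometry. We fix a cutoff
$\chi\in C_0^\infty(\Omega)$ with $\chi=1$ on $\overline{\Os}$.

\section{Literature}

\noindent For the heat-wave system without a thin layer, rational decay rates
were obtained in \cite{RZZ,ZZ,Duy,ALT}. For a wave equation whose smooth
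boundary carries a second, directly damped, wave equation, see \cite{Van,PV}.

The multilayered model comes from the work of Muha and \v{C}ani\'c \cite{MC}.
Avalos, Geredeli and Muha \cite{AGM1} proved that \eqref{pde} is wellposed and
strongly stable, and strong stability was later shown for Lam\'e and Stokes
variants \cite{AG,Ger}. The theorem reproved here is the main result of
\cite{AGM2}: solutions with data in the domain of the generator are
$\mathcal O(t^{-2/11})$. We know of no other proof of it.

The argument of \cite{AGM2} starts from the spectral analysis of \cite{AGM1}.
It subtracts a harmonic extension from the thick wave and applies multiplier
identities to the remainder. These bound the thick wave energy by the
$L^2(\Gs)$ norm of a normal derivative. That norm is then estimated through two
rounds of interpolation and absorption, using the thin wave equation, a
sharpened Poincar\'e inequality, a further multiplier estimate and $H^2$
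regularity on convex polyhedra.

\section{Novelty and Challenges}

\noindent From \cite{AGM2} we keep the general plan, which is to bound the
solution of the resolvent equation by the heat dissipation and then apply the
criterion of Borichev and Tomilov \cite{BT}. We obtain the bound differently.

\medskip\noindent \textbf{(i) The thick wave is estimated by duality.} In the
weak form of the system the fluxes across $\Gs$ cancel, so they need not be
estimated. We test this form with a solution of $-\Delta\psi-\beta^2\psi=w_1$
in $\Os$, where $w_1$ is the thick layer velocity. Since the fluid surrounds
the structure, $\psi$ need not satisfy any boundary condition on $\Gs$. It can
therefore be taken to be an explicit convolution, which is unaffected by the
edges and the eigenvalues of $\Os$.

The ingredients of this step are known. Testing with an adjoint solution is the
Aubin--Nitsche device. Viewing a heat-wave solution as a wave on the union of
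the two domains goes back to \cite{RZZ,ZZ}. The bound on $\psi$
(Proposition \ref{helm}) is the classical estimate for the cut-off free
resolvent, and our proof of it by truncating the kernel is a version of the one
of Melenk and Sauter \cite{MS}.

\medskip\noindent \textbf{(ii) The thin wave costs one interpolation
inequality.} The dissipation makes the thin layer velocity small in
$H^{1/2}(\Gs)$. To handle the tangential gradient on a surface with edges we
need slightly more regularity. We obtain it by interpolating with a trivial
bound in $H^1(\Gs)$ (Proposition \ref{tang}).

\medskip\noindent \textbf{(iii) All frequencies are treated at once.} The
resulting estimate holds for every real $\beta$, including $\beta=0$. It thus
also shows that the generator has no spectrum on the imaginary axis.

\section{Preliminaries}

\noindent As in \cite{AGM1,AGM2}, the system \eqref{pde} is written as
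$\frac{d}{dt}\Phi=\bA\Phi$, $\Phi(0)=\Phi_0$, where
\begin{equation}\label{A}
\bA[u,h_0,h_1,w_0,w_1]=
[\Delta u,\ h_1,\ \Delta_\Gamma h_0-h_0+\partial_\nu w_0-\partial_\nu u,\
 w_1,\ \Delta w_0].
\end{equation}
The domain $D(\bA)$, which carries the graph norm, consists of the elements of
$\bH$ with the following properties:
\begin{description}
\item[(A.i)] $u\in H^1(\Of)$, $h_1\in H^1(\Gs)$ and $w_1\in H^1(\Os)$, with
$u|_{\Gamma_f}=0$ and $u|_\Gs=h_1=w_1|_\Gs$;
\item[(A.ii)] the first, third and fifth entries on the right of \eqref{A} are
square integrable on $\Of$, on each $\Gamma_j$ and on $\Os$, respectively;
\item[(A.iii)] the edge fluxes
$\partial_{n_j}h_0\in H^{-1/2}(\partial\Gamma_j)$ cancel, in the sense that
$\sum_j\langle\partial_{n_j}h_0,g\rangle_{\partial\Gamma_j}=0$ for all
$g\in H^1(\Gs)$.
\end{description}
The only theorem about the model that we quote is its wellposedness.

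\begin{theorem}[{\cite[Theorem 1]{AGM1}}]\label{wp}
$\bA$ is the generator of a $C_0$-semigroup of contractions $e^{\bA t}$ on
$\bH$.
\end{theorem}

\noindent We also use three textbook facts about a bounded Lipschitz domain
$D\subset\R^n$.
\begin{description}
\item[(S1)] For $\phi\in H^1(D)$, one has
$\|\phi\|_{H^{1/2}(\partial D)}\le C\|\phi\|_{H^1(D)}$ and
$\|\phi\|_{\partial D}^2\le C\|\phi\|_D\|\phi\|_{H^1(D)}$
\cite[Section 1.5.1]{Gri}.
\item[(S2)] There is a single linear extension operator $E$ which is bounded
from $H^s(D)$ to $H^s(\R^n)$ for all $0\le s\le1$
(\cite[Chapter VI]{Ste} and interpolation).
\item[(S3)] For $0\le s<\frac12$, extension by zero is bounded from $H^s(D)$ to
$H^s(\R^n)$ \cite[Corollary 1.4.4.5]{Gri}.
\end{description}
Our space of test functions is
\[
\bV=\{\psi\in H_0^1(\Omega):\ \psi|_\Gs\in H^1(\Gs)\}.
\]
By (S1) and the density of smooth functions, every $\psi\in H^2(\R^3)$ has its
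trace in $H^1(\Gs)$, and
\begin{equation}\label{tr}
\|\psi\|_{H^1(\Gs)}+\|\partial_\nu\psi\|_\Gs\le C\|\psi\|_{H^2(\R^3)} .
\end{equation}
In particular, such a $\psi$ belongs to $\bV$ if it is supported in $\Omega$.

\section{Main Result}

\noindent We pass from the resolvent to the semigroup by means of the following
criterion.

\begin{theorem}[{\cite[Theorem 2.4]{BT}}]\label{BT}
Suppose that $A$ generates a bounded $C_0$-semigroup on a Hilbert space, that
$i\R\subset\rho(A)$, and that $\|(i\beta-A)^{-1}\|=\mathcal O(|\beta|^\alpha)$
as $|\beta|\to\infty$ for some $\alpha>0$. Then
$\|e^{At}A^{-1}\|=\mathcal O(t^{-1/\alpha})$ as $t\to\infty$.
\end{theorem}

\noindent The last assertion of the next theorem is the main result of
\cite{AGM2}.

\begin{theorem}\label{main}
For every $\Phi_0\in D(\bA)$, the solution $\Phi(t)=e^{\bA t}\Phi_0$ of
\eqref{pde} satisfies
\begin{equation}\label{decay}
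\|\Phi(t)\|_\bH\le \frac{C}{(1+t)^{1/3}}\,\|\Phi_0\|_{D(\bA)},\qquad t\ge0 .
\end{equation}
In particular, $\|\Phi(t)\|_\bH\le C\,t^{-2/11}\|\Phi_0\|_{D(\bA)}$ for all
$t>0$.
\end{theorem}

\noindent \textbf{Proof of Theorem \ref{main}}\medskip

\noindent We shall prove the a priori estimate
\begin{equation}\label{apriori}
\|\Phi\|_\bH\le C\,b^3\,\|(i\beta-\bA)\Phi\|_\bH
\qquad\text{for all }\beta\in\R,\ \Phi\in D(\bA).
\end{equation}
Fix $\beta\in\R$ and $\Phi=[u,h_0,h_1,w_0,w_1]\in D(\bA)$ with
$\|\Phi\|_\bH=1$, and set
\[
\Phi^*=[u^*,h_0^*,h_1^*,w_0^*,w_1^*]=(i\beta-\bA)\Phi,\qquad
\delta=\|\Phi^*\|_\bH^{1/2},\qquad \eps=b^{3/2}\delta .
\]
Then \eqref{apriori} says that $\eps\ge c$. We may therefore assume that
$\eps\le1$, so that $\|\Phi^*\|_\bH=\delta^2\le\delta\le1$.

The second and fourth components of the equation $(i\beta-\bA)\Phi=\Phi^*$ are
\begin{equation}\label{kin}
i\beta h_0=h_1+h_0^*,\qquad i\beta w_0=w_1+w_0^* .
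\end{equation}
Multiply the other three components by $\overline\psi$, where $\psi\in\bV$,
apply Green's formula on $\Of$, on the faces and on $\Os$, and add, as in
\cite[Section 3]{AGM1}. The terms containing $\partial_\nu u$ and
$\partial_\nu w_0$ cancel in pairs, and the edge terms vanish by (A.iii). What
remains is the weak form
\begin{equation}\label{weak}
\begin{split}
i\beta(w_1,\psi)_\Os+a(w_0,\psi)
={}&(u^*-i\beta u,\psi)_\Of-(\nabla u,\nabla\psi)_\Of\\
&+\langle h_1^*-i\beta h_1,\psi\rangle_\Gs+(w_1^*,\psi)_\Os .
\end{split}
\end{equation}
Each of the following steps makes one choice of $\psi$.

\medskip\noindent \textbf{Step 1: The heat component $u$ and the thin wave
velocity $h_1$}\medskip

\noindent Take $\psi=u$ in $\Of$ and $\psi=w_1$ in $\Os$. This function is in
$\bV$ by (A.i), and \eqref{kin} and \eqref{weak} give
\[
(\Phi^*,\Phi)_\bH=i\beta\|\Phi\|_\bH^2+\|\nabla u\|_\Of^2
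 +a(w_0,w_1)-a(w_1,w_0).
\]
Taking real parts yields the usual dissipation relation
$\|\nabla u\|_\Of^2=\operatorname{Re}(\Phi^*,\Phi)_\bH\le\delta^2$. Since $u$
vanishes on $\Gamma_f$ and equals $h_1$ on $\Gs$, Poincar\'e's inequality and
(S1) show that
\begin{equation}\label{diss}
\|u\|_{H^1(\Of)}+\|h_1\|_{H^{1/2}(\Gs)}\le C\delta .
\end{equation}
This controls the whole right hand side of \eqref{weak}: for every
$\psi\in\bV$,
\begin{equation}\label{key}
\big|i\beta(w_1,\psi)_\Os+a(w_0,\psi)\big|
\le C\delta\big(\|\nabla\psi\|_\Omega+b\|\psi\|_\Omega+b\|\psi\|_\Gs\big).
\end{equation}

\medskip\noindent \textbf{Step 2: The thick wave velocity $w_1$}\medskip

\noindent We need two facts, neither of which involves the system. The first
provides the test function.

\begin{proposition}\label{helm}
For every $\beta\in\R$ and $f\in L^2(\Os)$ there is a $\psi\in H^2(\R^3)$,
supported in $\Omega$, such that $-\Delta\psi-\beta^2\psi=f$ in $\Os$ and
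\begin{equation}\label{psi}
\|\psi\|_{H^k(\R^3)}\le C\,b^{k-1}\|f\|_\Os,\qquad k=0,1,2 .
\end{equation}
\end{proposition}

\noindent\textbf{Proof:} Extend $f$ by zero and fix
$R>\operatorname{diam}\Os$. Let $G(x)=e^{i\beta|x|}/(4\pi|x|)$ for $|x|<R$, and
$G(x)=0$ otherwise. Put $\psi=\chi\,(G*f)$. Any two points of $\Os$ are at
distance less than $R$. Hence $\psi$ coincides in $\Os$ with the convolution of
$f$ and the untruncated fundamental solution of $-\Delta-\beta^2$, and so it
solves the equation there.

With $\tau=|\xi|>0$, polar coordinates give
\[
\widehat G(\xi)=\int_{\R^3}e^{-ix\cdot\xi}G(x)\,dx
=\int_0^R e^{i\beta r}\,\frac{\sin\tau r}{\tau}\,dr ,
\]
so $|\widehat G|\le R^2$ and $\tau|\widehat G|\le R$. Let
$J=\int_0^Re^{i\beta r}\cos\tau r\,dr$, so that $|J|\le R$. Integrating by
parts in the two possible ways, we get
\[
i\beta\,\widehat G=e^{i\beta R}\,\frac{\sin\tau R}{\tau}-J,\qquad
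\tau^2\widehat G=1-e^{i\beta R}\cos\tau R+i\beta J .
\]
Thus $|\beta\widehat G|\le2R$ and $\tau^2|\widehat G|\le2+R|\beta|$. Together
the four bounds give $(1+\tau)^k|\widehat G|\le Cb^{k-1}$ for $k=0,1,2$. Now
\eqref{psi} follows from Plancherel's theorem, because multiplication by $\chi$
is bounded on $H^k(\R^3)$.\pfend

\noindent The second fact handles the tangential gradient on the thin layer.

\begin{proposition}\label{tang}
For $g\in H^1(\Gs)$ and $\psi\in H^2(\R^3)$,
\[
|\langle\nabla_\Gamma g,\nabla_\Gamma\psi\rangle_\Gs|
\le C\,\|g\|_{H^{1/2}(\Gs)}^{4/5}\,\|g\|_{H^1(\Gs)}^{1/5}\,
\|\psi\|_{H^2(\R^3)} .
\]
\end{proposition}

\noindent\textbf{Proof:} Identify the plane of a face $\Gamma_j$ with $\R^2$,
and let $\partial$ be one of the two Cartesian derivatives in that plane. Let
$\tilde g=E(g|_{\Gamma_j})$ be the extension given by (S2), and let $q$ be the
extension of $(\partial\psi)|_{\Gamma_j}$ by zero. By (S3) and (S1),
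\[
\|q\|_{H^{2/5}(\R^2)}\le C\|\partial\psi\|_{H^{1/2}(\Gamma_j)}
\le C\|\psi\|_{H^2(\R^3)} .
\]
Plancherel's theorem and H\"older's inequality, with
$\frac35=\frac45\cdot\frac12+\frac15\cdot1$, give
\begin{align*}
|\langle\partial g,\partial\psi\rangle_{\Gamma_j}|
=|(\partial\tilde g,q)_{\R^2}|
&\le\|\tilde g\|_{H^{3/5}(\R^2)}\|q\|_{H^{2/5}(\R^2)}\\
&\le\|\tilde g\|_{H^{1/2}(\R^2)}^{4/5}\|\tilde g\|_{H^1(\R^2)}^{1/5}
\|q\|_{H^{2/5}(\R^2)} .
\end{align*}
Apply (S2), and sum over the two derivatives and the $K$ faces.\pfend

\noindent Now take for $\psi$ the function of Proposition \ref{helm} with
$f=w_1$. Since $\|w_1\|_\Os\le1$, \eqref{psi} and (S1) give
\[
\|\psi\|_\Omega\le Cb^{-1},\qquad \|\psi\|_\Gs\le Cb^{-1/2},\qquad
\|\nabla\psi\|_\Omega\le C,\qquad \|\psi\|_{H^2(\R^3)}\le Cb .
\]
The right hand side of \eqref{key} is then at most $Cb^{1/2}\delta$. Multiply
the expression on the left by $i\beta$ and substitute $i\beta w_0=w_1+w_0^*$.
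As $|a(w_0^*,\psi)|\le Cb\delta^2\le C\eps$ by \eqref{tr}, we obtain
\begin{equation}\label{small}
\big|a(w_1,\psi)-\beta^2(w_1,\psi)_\Os\big|\le C\eps .
\end{equation}
On the other hand, $-\Delta\psi-\beta^2\psi=w_1$ in $\Os$ and $w_1|_\Gs=h_1$,
so Green's formula gives
\begin{equation}\label{green}
a(w_1,\psi)-\beta^2(w_1,\psi)_\Os
=\|w_1\|_\Os^2+\langle h_1,\psi-\partial_\nu\psi\rangle_\Gs
+\langle\nabla_\Gamma h_1,\nabla_\Gamma\psi\rangle_\Gs .
\end{equation}
By \eqref{diss} and \eqref{tr}, the middle term on the right has modulus at
most $Cb\delta\le C\eps$. For the last term, note that \eqref{kin} gives
$\|h_1\|_{H^1(\Gs)}\le|\beta|+\delta^2\le b$. By Proposition \ref{tang} and
\eqref{diss}, this term has modulus at most
$C\delta^{4/5}\,b^{1/5}\,b=C\eps^{4/5}$. Since $\eps\le1$, comparing
\eqref{small} with \eqref{green} yields
\begin{equation}\label{w1}
\|w_1\|_\Os^2\le C\eps^{4/5}.
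\end{equation}

\medskip\noindent \textbf{Step 3: The displacements $w_0$ and $h_0$}\medskip

\noindent Take $\psi=\chi\,Ew_0$, where $E$ is the extension operator for
$\Os$. Its trace on $\Gs$ is $h_0$, so $\psi\in\bV$, and
$\|\psi\|_{H^1(\Omega)}+\|\psi\|_\Gs\le C$. The right hand side of \eqref{key}
is therefore at most $Cb\delta\le C\eps$. On the left, \eqref{kin} gives
\[
i\beta(w_1,w_0)_\Os=-(w_1,i\beta w_0)_\Os=-\|w_1\|_\Os^2-(w_1,w_0^*)_\Os ,
\]
and $|(w_1,w_0^*)_\Os|\le C\delta^2\le C\eps$. Hence
\begin{equation}\label{w0}
a(w_0,w_0)\le\|w_1\|_\Os^2+C\eps .
\end{equation}

\medskip\noindent \textit{\textbf{Completion of the Proof of Theorem
\ref{main}}}\medskip

\noindent Inserting \eqref{diss}, \eqref{w1} and \eqref{w0} into \eqref{norm},
we find
\[
1=\|\Phi\|_\bH^2\le C\eps^{4/5}.
\]
Thus $\eps\ge c$, and \eqref{apriori} is proved.

By Theorem \ref{wp}, the open right half plane lies in $\rho(\bA)$. A point of
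$\sigma(\bA)\cap i\R$ would thus be a boundary point of the spectrum, and hence
an approximate eigenvalue \cite[Proposition IV.1.10]{EN}. This is excluded by
\eqref{apriori}. Consequently $i\R\subset\rho(\bA)$, and
\[
\|(i\beta-\bA)^{-1}\|_{\mathcal L(\bH)}\le C(1+|\beta|)^3,\qquad\beta\in\R .
\]
Since $\Phi(t)=e^{\bA t}\bA^{-1}(\bA\Phi_0)$, Theorem \ref{BT} with $\alpha=3$
gives \eqref{decay} for large $t$. For bounded $t$ it holds because the
semigroup is contractive. Finally,
$(1+t)^{-1/3}\le(1+t)^{-2/11}\le t^{-2/11}$ for $t>0$.\pfend

\noindent\textbf{Remark.} The proof of \eqref{apriori} does not use the
convexity of $\Os$. It applies unchanged to a Lipschitz polyhedron with
Lipschitz faces, as long as $\Of$ is connected. We do not claim that the
exponent $\frac13$ is optimal.

\end{document}
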